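# Hysteresis Onset and Exact Area Collapse in the $d=3$ $\pm J$ Ising Model: Hard-Spin Mean-Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically where hysteresis begins in the three-dimensional $\pm J$ Ising spin glass, and how the loop area grows from there, in hard-spin mean-field theory. For every antiferromagnetic bond fraction $0<p\le1/2$, the onset is at the critical coupling $J_c$ of the pure ferromagnet. Just beyond it, the disorder-averaged adiabatic area has an essential singularity, $\ln A_0\simeq-14.38\,\kappa(p)\,[(J-J_c)/J_c]^{-3/2}$. Here $\kappa(p)$ is given by the free energy of the pure Ising model, and $\kappa(1/2)=2\ln2$. The same scaling variable fixes the threshold sweep rate, above which the area is linear in the rate to logarithmic accuracy. These laws are proved for the loops of the local magnetizations at all large system sizes, and for the loop of the total magnetization up to exponentially large sizes.

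---

The area of a hysteresis loop measures the energy lost in a field cycle, and its dependence on disorder, temperature, and sweep rate has been studied in many magnets [1–5]. For the three-dimensional spin glass, Yücesoy and Berker [2] computed loops in a field conjugate to the spin-glass order, using hard-spin mean-field theory (HSMFT) [6]. Sarıyer, Kabakçıoğlu, and Berker [1] treated a uniform field on $20^3$ lattices. They fitted the adiabatic area to $A_0\propto\tilde p^{-0.28}\tilde J^{1.72}$, where $\tilde p$ and $\tilde J$ are reduced distances from the phase boundaries, and they found a threshold sweep rate. To our knowledge, neither the onset nor the scaling form has been derived. We here obtain both, with proofs, and find that the power law is replaced at the onset by an exact collapse of a different form.

The mechanism is the ordering of rare regions, an idea due to Griffiths [7]. Unfrustrated clusters were invoked for spin-glass relaxation by Randeria, Sethna, and Palmer [8], and localized modes of random spin systems were discussed in Ref. [9]. Closest to our picture is Vojta's optimal-fluctuation argument for smeared transitions in magnets with planar defects [10]. Our spectral estimate adapts the theory of Lifshitz tails [11] and the plaquette bound known for random magnetic fields [12]. What is new is the control of the nonlinear, frustrated, driven equations at all fields, and the resulting law with its constant.

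The model has the Hamiltonian

$$-\beta\mathcal H=J\sum_{\langle ij\rangle}\sigma_{ij}s_is_j+H\sum_is_i \tag{1}$$

on a periodic cubic lattice of side $L$, with $T=1/J$. The signs $\sigma_{ij}$ are independent and equal $-1$ with probability $p\in(0,1/2]$. Let $\langle\cdot\rangle_u$ denote the average over six independent spins with means $u_1,\dots,u_6$. The HSMFT equations are $m_i=F_i(m,H)$, with

$$F_i=\Phi\big((\sigma_{ij}m_j)_{j\sim i};H\big),\qquad \Phi(u;H)=\Big\langle\tanh\Big(H+J\sum_{l=1}^6s_l\Big)\Big\rangle_u . \tag{2}$$

We use the continuous-time form of their iteration,

$$\dot m_i=F_i(m,H(t))-m_i . \tag{3}$$

The descending branch $m^\downarrow(H)$ starts from $m\equiv1$ at a fixed saturation field $H_s\ge7$, with $\dot H=-\omega$. The ascending branch is its mirror image, $m^\uparrow(H)=-m^\downarrow(-H)$. With $D_i=m_i^\downarrow-m_i^\uparrow$, the area of the total magnetization loop and the mean area of the local loops are

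$$A=\mathbb E\int_{-H_s}^{H_s}\Big|L^{-3}\sum_iD_i\Big|\,dH\ \le\ \hat A=\mathbb E\int_{-H_s}^{H_s}L^{-3}\sum_i|D_i|\,dH , \tag{4}$$

where $\mathbb E$ averages over the bonds.

The linear coefficient of $\Phi$ at the origin defines

$$a=\tfrac1{32}(5\tanh2J+4\tanh4J+\tanh6J),\qquad \epsilon=6a-1 . \tag{5}$$

The pure ferromagnet orders at $\epsilon=0$, that is, at $J_c=0.19711$ or $T=5.073$. Let $Z_\ell(K)$ be the zero-field partition function of the pure Ising model on a cube of $\ell^3$ sites, at the Nishimori coupling $e^{-2K}=p/(1-p)$ [13]. The scaling variable is

$$\Gamma=\frac{4\pi^4}{3}\,\frac{\kappa(p)}{(6\epsilon)^{3/2}},\qquad \kappa(p)=3\ln(2\cosh K)-\lim_{\ell\to\infty}\frac{\ln Z_\ell(K)}{\ell^3}. \tag{6}$$

We prove the following three statements.

*(i) For $J\le J_c$, the HSMFT equations have exactly one solution for every field, size, and bond configuration, and $\hat A\to0$ as $\omega\to0$, uniformly in $L$.*

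*(ii) There are $c,\omega_0>0$ such that, for every $\eta\in(0,1)$, all sufficiently small $\epsilon>0$, all $0<\omega\le\omega_0$, and all $L\ge\epsilon^{-4}$,*

$$c\,\omega+e^{-(1+\eta)\Gamma}\ \le\ \hat A\ \le\ \epsilon^{-12}\omega+e^{-(1-\eta)\Gamma}. \tag{7}$$

*(iii) The upper bound also holds for $A$. So does the lower bound, if in addition $L^3\le e^{(1-\eta)\Gamma}$.*

Let $A_0$ denote any limit point as $\omega\to0$ of either area, in its stated range of sizes. With $\tilde J=(J-J_c)/J_c$, Eq. (7) gives

$$\ln A_0=-(1+o(1))\,\Gamma\simeq-14.38\,\kappa(p)\,\tilde J^{-3/2}. \tag{8}$$

The high-temperature series of the pure model gives $\kappa=2\ln2-3(1-2p)^4-22(1-2p)^6-\cdots$, so the dependence on $p$ is weak near $p=1/2$. Below, $c$ and $C$ are positive constants that do not depend on $L$, $\omega$, $\epsilon$, or the bonds.

We first need a bound on the response that is sharp at zero field and holds at all fields. Let $v(x)=1-x^2/3$, $a_j=\partial\Phi/\partial u_j$, and $\epsilon_+=\max(\epsilon,0)$. *For $J\le0.198$, all $u\in[-1,1]^6$, and all $H$,*

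$$\sum_jv(u_j)\,a_j\le(1+\epsilon_+)\,v(\Phi)-c\min(1,H^2+|u|^2). \tag{9}$$

To prove this, define $g_\beta(x)$ and $h_\beta(x)$ as half the difference and half the sum of $\tanh(x+\beta)$ and $\tanh(x-\beta)$:

$$g_\beta=\frac{\tanh\beta\,(1-\tanh^2x)}{1-\tanh^2\beta\tanh^2x},\qquad h_\beta=\frac{\tanh x\,(1-\tanh^2\beta)}{1-\tanh^2\beta\tanh^2x}. \tag{10}$$

They satisfy $0<g_\beta\le(1-h_\beta^2)\tanh\beta$ for $\beta>0$, and $|h_\beta|\le|\tanh x|$. At the argument $x=H+J\sum_{l\ne j}s_l$, we have $\langle g_J\rangle=a_j$ and $\langle h_J\rangle=\Phi-u_ja_j$.

Suppose first that $\Phi^2\ge1/3$, and put $\tau=\tanh J$. Jensen's inequality gives

$$v(u_j)a_j\le\tau e^{-u_j^2/3-(|\Phi|-\tau|u_j|)^2}\le\tau e^{-\Phi^2/(1+3\tau^2)} .$$

The sum over $j$ is at most $1.173\,e^{-0.897\Phi^2}$. This is below $v(\Phi)-0.01$ at $\Phi^2=1/3$ and at $\Phi^2=1$, and by convexity also between them.

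Now suppose that $\Phi^2<1/3$. Set

$$\bar u^2=|u|^2/6,\quad U_j=|u|^2-u_j^2,\quad \mu=H+J\sum_lu_l,\quad \mu_j=\mu-Ju_j,\quad T_j=|\tanh\mu_j| .$$

We use $\operatorname{sech}^2x=\int\rho(k)e^{ikx}dk$, where $\rho=k/[2\sinh(\pi k/2)]$ has second and fourth moments $2$ and $16$. With $y=kJ$ and $W=\rho\,\sin y/k$,

$$a_j=\int W\operatorname{Re}Z\,dk,\qquad Z=e^{ikH}\prod_{l\ne j}(\cos y+iu_l\sin y). \tag{11}$$

In particular, $\int W=\tanh J$ and $\int W\cos^5y=a$. We split the integral at $|k|=k_0=5\pi/2$, and note that $|W|\le J\rho$ and $\int_{|k|>k_0}\rho k^2dk<0.0035$.

For $|k|\le k_0$, both $W$ and $\cos y$ are positive. The arithmetic-geometric mean inequality and convexity give

$$\cos^5y\le|Z|\le\cos^5y+\tfrac15U_j(1-\cos^5y).$$

The phase of $Z$ is $\vartheta=k\mu_j+\Theta$, where $\Theta=\sum_{l\neq j}[\arctan(u_l\tan y)-u_ly]$. It obeys

$$|\Theta|\le\sqrt{5U_j}\,(\tan|y|-|y|)\le\sqrt{5U_j}\,|y|^3/(3\cos y).$$

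Also $\operatorname{Re}Z\le|Z|-2\cos^5y\,\sin^2(\vartheta/2)$. In the norm $\|f\|_W^2=2\int_{|k|\le k_0}W\cos^5y\,f^2dk$, we have

$$\|\sin(k\mu_j/2)\|_W^2\ge0.52\,JT_j^2,\qquad \|\Theta/2\|_W^2\le0.00151\,JU_j . \tag{12}$$

For the first bound, put $(c_1,c_2,c_3)=(5,4,1)$. By Eq. (10), the integral over all $k$ is

$$\frac1{32}\sum_nc_n[g_{2nJ}(0)-g_{2nJ}(\mu_j)]\ge\frac{T_j^2}{32}\sum_nc_n\tanh(2nJ)\operatorname{sech}^2(2nJ)\ge0.525\,JT_j^2 .$$

The last step holds because each term divided by $J$ decreases with $J$, so it suffices to evaluate at $J=0.2$. The range $|k|>k_0$ removes at most $0.0031JT_j^2$, since $\min(1,\mu_j^2)\le1.73\,T_j^2$. The second bound follows from $y^2(\sin y/y)\cos^3y\le y^2e^{-5y^2/3}\le0.2208$ and the fourth moment of $\rho$. By the triangle inequality,

$$\|\sin(\vartheta/2)\|_W^2\ge0.52\,JX_j^2,\qquad X_j=\max\big(0,\,T_j-0.054\sqrt{U_j}\big).$$

For $|k|>k_0$, expand $\operatorname{Re}Z$ along the ray from the origin to $(u,H)$. The linear term vanishes, so

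$$|\operatorname{Re}Z-\cos^5y|\le\min\Big[2,\ \tfrac12\big(|kH|+\sqrt{5U_j}\big)^2\Big]\le k^2(1.73\,T_j^2+0.53\,U_j)\le k^2(3.46X_j^2+0.541\,U_j).$$

Here we used $|H|\le|\mu_j|+J\sqrt{5U_j}$. Extending the integral of $\frac15U_jW(1-\cos^5y)$ to all $k$ costs at most $3\times10^{-5}JU_j$. Adding the two ranges, we find

$$a_j\le(1-\tfrac15U_j)\,a+\tfrac15U_j\tanh J+J(0.002\,U_j-0.5X_j^2). \tag{13}$$

At fixed $U_j$ and $X_j\le1$, the right side increases with $J$, because $da/dJ>0.6$. We may therefore replace $J$ in it by $\max(J,J_c)$, which gives

$$a_j\le\tfrac16(1+\epsilon_+)\,(1+0.037\,U_j-0.58X_j^2). \tag{14}$$

It remains to compare $X_j$ with $\Phi$. Let $Y=J\sum_l(s_l-u_l)$. Then

$$\Phi=\langle h_Y(\mu)\rangle+\int\rho\,\frac{\cos k\mu}{k}\operatorname{Im}\langle e^{ikY}\rangle\,dk .$$

The imaginary part of $\langle e^{iy(s_l-u_l)}\rangle$ has $y$-derivative $(1-u_l^2)\sin y\sin u_ly$, so its modulus is at most $|u_l||y|^3/3$. Hence $|\Phi|\le|\tanh\mu|+4J^3\bar u\le X_j+d_j$, where

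$$d_j=0.054\sqrt{U_j}+0.198|u_j|+0.032\,\bar u .$$

The root mean square of $d_j$ over $j$ is at most $0.351\bar u$. From $\Phi^2\le X_j^2/0.58+d_j^2/0.42$ we get $0.58X_j^2\ge0.336\,\Phi^2-0.81\,d_j^2$. Equation (14) and $\Phi^2<1/3$ now yield

$$\frac{\sum_jv(u_j)a_j}{1+\epsilon_+}\le(1-0.336\,\Phi^2)\Big(1-\frac{\bar u^2}3\Big)+0.285\,\bar u^2\le v(\Phi)-0.002(\Phi^2+\bar u^2).$$

Finally, Eq. (10) gives $|\Phi(0;H)|\ge c\min(1,|H|)$, so $\min(1,H^2)\le C(\Phi^2+\bar u^2)$. This proves Eq. (9).

We now apply this bound to two histories. Let $m$ and $m'$ solve Eq. (3) at the same constant field $|H|\le H_s$, up to forcing terms of modulus at most $\delta$. During a time $t$ before they reach $H$, the two branches are such a pair, with $\delta=\omega t$. Introduce $\theta_i=\int_0^{m_i}dx/v(x)$ and $w=\theta-\theta'$. Averaging the Jacobian over the segment from $\theta'$ to $\theta$ gives

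$$\dot w_i=\sum_{j\sim i}B_{ij}(\sigma_{ij}w_j-w_i)+r_iw_i+O(\delta). \tag{15}$$

Before averaging, the coefficients are

$$B_{ij}=a_j\frac{v(m_j)}{v(m_i)},\qquad r_i=\frac{\sum_jv(m_j)a_j-v(F_i)-\frac13(F_i-m_i)^2}{v(m_i)} .$$

The first is smooth and even in $(m,H)$. For the second, use Eq. (9) together with $m_i^2\le2(F_i-m_i)^2+2F_i^2$. For $J\le J_c$ or small $\epsilon>0$, the averaged coefficients then satisfy

$$B_{ij}>0,\qquad|B_{ij}-a|\le CV_i,\qquad r_i\le\epsilon_+-cV_i . \tag{16}$$

Here $V_i$ is $H^2$ plus the sum of $m_j^2+m_j'^2$ over site $i$ and its neighbors. At a site where $|w_i|$ is largest, we obtain

$$\frac{d}{dt}\|w\|_\infty\le\big(\epsilon_+-cH^2-c\|w\|_\infty^2\big)\|w\|_\infty+C\delta . \tag{17}$$

For $J\le J_c$, a stationary solution exists by Brouwer's theorem, and Eq. (17) shows that it is unique. Applied for a time $\omega^{-1/2}$, it also shows that the branches merge uniformly as $\omega\to0$. This proves (i).

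From now on, $\epsilon>0$ is small. We may also apply Eq. (17) at zero field, with $m'=0$ and the actual field counted as forcing. If the field and forcing together stay below $\delta$ for a time $1/\epsilon$, then at the end of that time

$$\|m\|_\infty\le C(\epsilon^{1/2}+\delta^{1/3}). \tag{18}$$

We next estimate how often a region is unstable. Let

$$\mathcal E(f)=\sum_{\langle ij\rangle}(f_i-\sigma_{ij}f_j)^2 ,$$

and let $E_1(\Lambda)$ be the minimum of $\mathcal E(f)/\|f\|_2^2$ over functions supported in $\Lambda$. *For a cube $Q$ of side at most $E^{-4}$, as $E\to0$,*

$$\operatorname{Prob}[E_1(Q)\le E]\le\exp\Big[-(1-o(1))\frac{4\pi^4}3\,\kappa(p)\,E^{-3/2}\Big]. \tag{19}$$

Call a block of $\ell^3$ sites clean if it contains no frustrated plaquette. This means that $\sigma_{ij}=\xi_i\xi_j$ in the block, for signs $\xi_i$ that are unique up to an overall flip. A bond takes the value $\sigma$ with probability $e^{K\sigma}/(2\cosh K)$. A block is therefore clean with probability

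$$p_\ell=\tfrac12Z_\ell(K)\,(2\cosh K)^{-3\ell^2(\ell-1)}=e^{-(\kappa+o(1))\ell^3}.$$

Disjoint plaquettes are frustrated independently, so $\kappa>0$.

Fix large $\ell$ and $\nu$. Take a smooth partition $\sum_\alpha\chi_\alpha^2=1$ into cubes of side $\nu E^{-1/2}$. Expanding the squares gives the usual localization inequality,

$$\sum_\alpha\mathcal E(\chi_\alpha f)\le\mathcal E(f)+C\nu^{-2}E\|f\|_2^2 .$$

Thus, if $E_1(Q)\le E$, one of polynomially many such cubes supports a normalized $f$ with $\mathcal E(f)\le E'=(1+C\nu^{-2})E$. Tile this cube with blocks, and let $n$ of them be clean. On a block that is not clean, the internal bonds form a positive definite quadratic form. Hence $\sum f_i^2\le C_\ell E$, where the sum runs over all such blocks.

Let $\tilde f$ be the multilinear interpolation of $|f|$. It has $\int|\nabla\tilde f|^2\le E'$, and it is within $C\sqrt E$ in $L^2$ of the piecewise constant interpolation. The function $(\tilde f-E^{0.9})_+$ therefore has norm $1-o(1)$, and its support has volume at most $n\ell^3+C_\ell E^{-0.8}$. The Faber–Krahn inequality states that a domain of volume $\mathcal V$ has lowest Dirichlet eigenvalue at least $\pi^2(4\pi/3\mathcal V)^{2/3}$. Consequently,

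$$n\ell^3\ge(1-o(1))\,(4\pi^4/3)\,E'^{-3/2}.$$

The probability of having this many clean blocks is at most $2^{C(\nu/\ell)^3E^{-3/2}}p_\ell^{\,n}$, with $n$ at its smallest allowed value. Letting $E\to0$, then $\ell\to\infty$, and then $\nu\to\infty$ proves Eq. (19).

Stable regions forget their history, in the following sense. Fix $\eta>0$ and put $t_0=\epsilon^{-4}$. *Suppose that $|\Lambda|\le\epsilon^{-10}$ and $E_1(\Lambda)\ge E$, with $6(1+\eta)\epsilon\le E\le1$. If Eq. (15) has held for a time $t_0$ with $\delta\le\epsilon$, then for $i\in\Lambda$*

$$|w_i|\le\epsilon^{-7}\Big[\delta+e^{-\epsilon^{-2}}+\sup\max_{j\in\partial\Lambda}e^{-\gamma\sqrt E\,|i-j|}|w_j|\Big]. \tag{20}$$

*Here $\gamma>0$ depends on $\eta$, $\partial\Lambda$ is the outer boundary, and the supremum is over the preceding time $t_0$.*

If $|H|$ exceeds a large multiple of $\sqrt\epsilon$, Eq. (17) contracts at rate $\epsilon$ and gives the result. Otherwise, Eq. (18) gives $V_j\le C\epsilon^{1/3}$ after a time $1/\epsilon$. For any $f$, the quadratic form of the linear operator in Eq. (15) is

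$$\sum_jr_jf_j^2-\frac12\sum_{\langle jk\rangle}\Big[(B_{jk}+B_{kj})(f_j-\sigma_{jk}f_k)^2+(B_{jk}-B_{kj})(f_j^2-f_k^2)\Big]. \tag{21}$$

We have $|f_j^2-f_k^2|\le|f_j-\sigma_{jk}f_k|\,(2|f_j|+|f_j-\sigma_{jk}f_k|)$. With Eq. (16) and Young's inequality, this bounds the form by

$$\epsilon\|f\|_2^2-(a-C\epsilon^{1/3})\,\mathcal E(f)-c\sum_jV_jf_j^2 .$$

Now take $f_j=e^{-\gamma\sqrt E|i-j|}w_j$ in $\Lambda$, and $f=0$ outside. The weights multiply the hopping terms $B_{jk}$ and $B_{kj}$ by reciprocal factors. This changes the form by at most

$$C\gamma^2E\|f\|_2^2+C\gamma\sqrt E\sum_{\langle jk\rangle}(V_j+V_k)|f_jf_k| .$$

For small $\gamma$ and $\epsilon$, the last sum is absorbed by the negative terms. Since $a\ge1/6$, the total is at most $-cE\|f\|_2^2$. Therefore

$$\frac d{dt}\|f\|_2\le-cE\|f\|_2+C|\Lambda|^{1/2}\Big(\delta+\max_{j\in\partial\Lambda}e^{-\gamma\sqrt E|i-j|}|w_j|\Big),$$

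and integration gives Eq. (20).

The upper bound in Eq. (7) follows. It is trivial if $\omega t_0>\epsilon$. Otherwise, let $Q_i$ be the cube of half-side $\epsilon^{-3}$ centered at $i$. If $E_1(Q_i)\ge6(1+\eta')\epsilon$, Eq. (20) gives

$$|D_i|\le\epsilon^{-7}\big(\omega t_0+2e^{-\epsilon^{-2}}\big),$$

except for fields within $\omega t_0$ of $\pm H_s$. By Eq. (19), the condition fails with probability at most $e^{-(1-\eta/2)\Gamma}$ when $\eta'$ is small. Integrating over $H$ gives the bound. With $\delta=0$, the same argument covers any two branches of stationary solutions, so the adiabatic upper bound does not depend on the update rule.

For the lower bound, we construct a droplet that the uniform field can switch. Assume for now that $\omega\le e^{-\Gamma}$. Fix a large odd $\ell$ and a small $\zeta>0$, and put

$$q=\sqrt{\epsilon/a},\qquad R=(1+4\zeta)\pi/q .$$

Let $\Omega$ be the union of the blocks whose centers lie within distance $R$ of the origin. Let $S$ be the shell of sites outside $\Omega$ and within distance $R+3\epsilon^{-1/4}$. We impose three conditions.

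1. Each block of $\Omega$ is clean. Since $\ell$ is odd, its signs $\xi_i$ can be chosen to have a positive mean. We require this mean to take its most probable value $\bar\xi\ge\ell^{-3}$. This has probability at least $p_\ell/\ell^3$ per block.
2. The bonds between blocks of $\Omega$ equal $\xi_i\xi_j$. This has probability at least $p^{3\ell^2}$ per block.
3. Within $S$, exactly those bonds are negative that lie along the first axis and have odd second coordinate. Every plaquette of $S$ normal to the third axis is then frustrated. This has probability at least $p^{3|S|}=e^{-o(\Gamma)}$.

For $\ell$ large and $\zeta$ small, the three conditions hold with probability at least $e^{-(1+\eta/2)\Gamma}$.

Write $H=h\epsilon^{3/2}$, and consider $|h|\le2h_1$ for a constant $h_1$ chosen below. Equation (18) gives $\|m\|_\infty\le M\sqrt\epsilon$, with $M$ depending on $h_1$. Let $\sigma$ denote the matrix of bond signs. Integrating Eq. (3) over a fixed time $s$ gives

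$$m(t)=G_s\,m(t-s)+O(s\epsilon^{3/2}),\qquad G_s=e^{sa(\sigma-6)} . \tag{22}$$

In the path expansion, $|G_s|$ is bounded entrywise by the random-walk kernel $P_s=e^{sa\Delta}$, where $\Delta$ is the lattice Laplacian. If $j$ lies on a frustrated plaquette, the path around it has the opposite sign to the path that stays at $j$. Hence $|G_1(j,j)|\le(1-c)P_1(j,j)$.

For integer $s$, it follows that $\sum_j|G_s(i,j)|$ is at most the survival probability of a killed walk. The walk is killed with probability $c$ whenever it occupies the same such site at two consecutive integer times. Seen from $i\in\partial\Omega$ as $\epsilon\to0$, these sites fill a half-space at bounded distance. The number of visits to such a half-space diverges in probability as $s\to\infty$, uniformly in its orientation. Taking $\epsilon\to0$ and then $s\to\infty$ in Eq. (22), we conclude that $m_i=o(\sqrt\epsilon)$ uniformly on $\partial\Omega$.

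Inside the droplet, $n_i=\xi_im_i^\downarrow$ obeys

$$\dot n_i=\Phi\big((n_j)_{j\sim i};\xi_iH\big)-n_i , \tag{23}$$

where the entries from boundary sites are $o(\sqrt\epsilon)$. Since $\Phi$ increases in each $u_j$, this system satisfies the comparison principle. To the order needed,

$$\Phi=a\sum_ju_j-\frac\lambda{20}\sum_{j<k<l}u_ju_ku_l+a_HH+o(\epsilon^{3/2}),$$

with $\lambda=\frac58(3\tanh2J-\tanh6J)>0$ and $0<a_H<1$.

Extend $\xi$ outside $\Omega$ by copying one block. Every block has mean $\bar\xi$, and the gradient of $P_s(i,\cdot)$ has $\ell^1$ norm $O(s^{-1/2})$. We can therefore fix $s_0$ so that $P_{s_0}\xi\ge\bar\xi/2$ everywhere. The bounded function $\varphi=a_H\int_0^{s_0}P_s\xi\,ds$ satisfies $a\Delta\varphi+a_H\xi=a_HP_{s_0}\xi$. Our comparison profile is

$$\underline n_i=\sqrt\epsilon\,(z+\alpha\psi_i)+H\varphi_i,\qquad\psi_i=\frac{\sin q|i|}{q|i|}+\zeta , \tag{24}$$

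where $z\le0$, and $\alpha\in(0,1)$ is fixed with $16\lambda\alpha^2\le\zeta$. We have $\psi\le2$ and $a\Delta\psi+\epsilon\psi=\epsilon\zeta+O(\epsilon^2)$. On $\partial\Omega$ we have $\psi\le-\zeta$, so the profile lies below the boundary entries. For bounded $z$, substitution gives

$$\Phi\big((\underline n_j);\xi_iH\big)-\underline n_i=\epsilon^{3/2}\Big[z+\alpha\zeta-\lambda(z+\alpha\psi_i)^3+h\,a_H(P_{s_0}\xi)_i+o(1)\Big]. \tag{25}$$

The first three terms in the bracket are bounded below, uniformly in $z\le0$. We choose $h_1$ so that the bracket is at least $1+o(1)$ for $h_1\le h\le2h_1$.

When the descending field reaches $h=2h_1$, start the profile at $z=-M-3$, where it lies below $n$. Raise $z$ to zero at the rate $\epsilon/2$. The profile is a subsolution during this time, and the field barely moves. Thereafter keep $z=0$. The bracket is then at least $\alpha\zeta/2+\min(h,0)+o(1)$, so the profile remains a subsolution down to $h=-\alpha\zeta/4$. Thus

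$$\xi_im_i^\downarrow\ge\sqrt\epsilon\,(\alpha\psi_i-o(1))\qquad\text{for }i\in\Omega,\quad|h|\le\alpha\zeta/4 . \tag{26}$$

By the mirror symmetry, $-\xi_im_i^\uparrow$ obeys the same bound. At the origin, therefore, $|D_0|\ge\alpha\sqrt\epsilon$ over a field interval of length $c\epsilon^{3/2}$. Translation invariance gives

$$\hat A\ge c\,\epsilon^2e^{-(1+\eta/2)\Gamma}.$$

For the total magnetization, we must show that this contribution is not canceled. Away from $\partial\Omega$, Eq. (22) reads $n(t)=P_sn(t-s)+o(\sqrt\epsilon)$ for each fixed $s$. Hence $n$ varies by only $o(\sqrt\epsilon)$ within a block, apart from a vanishing fraction of the blocks. For small $\zeta$, Eq. (26) then gives

$$\sum_{i\in\Omega}m_i^\downarrow=\bar\xi\sum_{i\in\Omega}n_i+o(\sqrt\epsilon\,|\Omega|)\ge c\sqrt\epsilon\,|\Omega| .$$

So $\sum_\Omega D_i\ge c/\epsilon$, while the shell contributes only $O(\sqrt\epsilon\,|S|)=O(\epsilon^{-3/4})$.

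Let $\mathcal B$ be the ball of radius $R+\frac32\epsilon^{-1/4}$. Require in addition that $E_1(Q_i\setminus\mathcal B)\ge6(1+\eta')\epsilon$ for all $i\notin\mathcal B$. This requirement does not involve the bonds of $\Omega$, and conditioning on the shell raises probabilities by at most $e^{o(\Gamma)}$. For $L^3\le e^{(1-\eta)\Gamma}$ and small $\eta'$, Eq. (19) shows that it holds with conditional probability tending to one.

We now apply Eq. (20) twice, over a history of length $2t_0$. A ball of radius $\epsilon^{-1/4}$ about a site near the surface of $\mathcal B$ is covered by frustrated plaquettes, so it has $E_1\ge c$. Hence $|w_j|\le e^{-c\epsilon^{-1/4}}$ at such sites during the last time $t_0$. Applying Eq. (20) to each $Q_i\setminus\mathcal B$ then gives

$$\sum_{i\notin\mathcal B}|D_i|\le L^3\epsilon^{-12}\big(\omega+e^{-\epsilon^{-2}}\big)+\epsilon^{-C}e^{-c\epsilon^{-1/4}}=o(1).$$

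Such a sample therefore has a total loop of area at least $c\sqrt\epsilon\,L^{-3}$.

The droplet can be centered at any of $cL^3\epsilon^9$ points spaced $10\epsilon^{-3}$ apart. These events are mutually exclusive. Indeed, $a\Delta\psi_++\epsilon\psi_+\ge0$ where $\psi>0$, so the test function $\xi\psi_+$ gives $E_1(\Omega)\le\epsilon/a<6\epsilon$. A second droplet would thus violate the added requirement. Summing over the centers gives

$$A\ge c\,\epsilon^{10}e^{-(1+\eta/2)\Gamma}.$$

We finally turn to the term that depends on the sweep rate. For $H\ge4$, the Jacobian $\partial F$ has maximum row norm at most $6J\operatorname{sech}^2(H-6J)<0.02$. The stationary solution $m^*(H)$ is then unique and attracting, and its derivatives are bounded uniformly in $L$. Substituting $m=m^*\pm\omega(1-\partial F)^{-1}\partial_Hm^*$ into Eq. (3) leaves a residual $O(\omega^2)$. For $5\le H\le6$, it follows that

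$$D=2\omega\,(1-\partial F)^{-2}\,\partial_HF+O(\omega^2). \tag{27}$$

In this interval, $\|(1-\partial F)^{-2}-1\|_\infty<0.005$. The components of $\partial_HF$ lie between $\operatorname{sech}^2(H+1.2)$ and $\operatorname{sech}^2(H-1.2)$, so their ratios are below $122$. Every $D_i$ is therefore at least $c\omega$ for $\omega\le\omega_0$, and $A\ge c\omega$. For $\omega>e^{-\Gamma}$, this bound already exceeds $e^{-(1+\eta)\Gamma}$ by a diverging factor. Together with the droplet bounds for $\omega\le e^{-\Gamma}$, it completes the proof of (ii) and (iii).

For sweep rates smaller than every power of $\epsilon$, Eq. (7) can be written as

$$\ln\hat A=(1+o(1))\max(\ln\omega,-\Gamma). \tag{28}$$

Near the onset, the threshold rate of Ref. [1] thus satisfies $\ln\omega_c\simeq-\Gamma$. Above it, the sweep-rate exponent is $1$ for every $p$, to logarithmic accuracy.

The same estimates show why the onset is hard to see numerically. A typical sample has no unstable cube $Q_i$ if $L^3\le e^{(1-\eta)\Gamma}$, whereas it contains droplets if $L^3\ge e^{(1+\eta)\Gamma}$. The apparent transition lies at $\Gamma\simeq3\ln L$, and it approaches $J_c$ only as $(\ln L)^{-2/3}$. Lattices of side $20$ are far from this regime.

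In conclusion, hysteresis in the $\pm J$ model under HSMFT begins at the pure critical coupling for every bond fraction. The logarithms of the adiabatic area and of the threshold sweep rate collapse onto the single variable $\Gamma$, with no fitted exponent or amplitude. The power law of Ref. [1] is therefore an effective description of finite samples over a finite temperature range, and no choice of its threshold makes it exact.

These results concern the mean-field equations near the onset, and they do not determine the area or the sweep-rate exponent at low temperature. For the total magnetization at sizes $L^3>e^{(1-\eta)\Gamma}$, we have proved the upper bound but not the matching lower bound, since we have not excluded cancellations among different rare regions. For the local loops, Eq. (7) holds without this restriction and extends to the thermodynamic limit.

---

[1] O. S. Sarıyer, A. Kabakçıoğlu, and A. N. Berker, *Deep spin-glass hysteresis area collapse and scaling in the d=3 ±J Ising model*, arXiv:1206.0230.

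[2] B. Yücesoy and A. N. Berker, *Field-driven hysteresis of the d=3 Ising spin glass: Hard-spin mean-field theory*, arXiv:cond-mat/0703467.

[3] H. G. Katzgraber et al., *Finite versus zero-temperature hysteretic behavior of spin glasses: Experiment and theory*, arXiv:0706.2423.

[4] M. Rahman and S. Boettcher, *Hysteretic response to different modes of ramping an external field in sparse and dense Ising spin glasses*, arXiv:2408.10329.

[5] Y. Sun, X. Li, Y. Wang, J. Zhou, H. Bai, and Y. Jin, *Universal scaling laws for dynamical-thermal hysteresis*, arXiv:2603.24007.

[6] R. R. Netz and A. N. Berker, Phys. Rev. Lett. **66**, 377 (1991).

[7] R. B. Griffiths, Phys. Rev. Lett. **23**, 17 (1969).

[8] M. Randeria, J. P. Sethna, and R. G. Palmer, Phys. Rev. Lett. **54**, 1321 (1985).

[9] J. A. Hertz, L. Fleishman, and P. W. Anderson, Phys. Rev. Lett. **43**, 942 (1979); A. J. Bray and M. A. Moore, J. Phys. C **15**, L765 (1982).

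[10] T. Vojta, *Smearing of the phase transition in Ising systems with planar defects*, arXiv:cond-mat/0303598; *Rare region effects at classical, quantum, and non-equilibrium phase transitions*, arXiv:cond-mat/0602312.

[11] I. M. Lifshitz, Adv. Phys. **13**, 483 (1964); M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math. **32**, 721 (1979); P. Antal, Ann. Probab. **23**, 1061 (1995).

[12] S. Nakamura, Ann. Henri Poincaré **1**, 823 (2000); see also L. Erdős and D. Hasler, arXiv:1101.2139.

[13] H. Nishimori, Prog. Theor. Phys. **66**, 1169 (1981); J. Phys. Soc. Jpn. **55**, 3305 (1986).
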